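\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dc}{\mathsf{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\allowdisplaybreaks

\title{Asymptotic normality of a change plane estimator:\\ exact bandwidth range and optimal Berry--Esseen bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a change plane model the regression function switches across an unknown hyperplane. Smoothing the least squares criterion with a Gaussian kernel of bandwidth $\sigma_n$ is known to give an asymptotically normal estimator of the hyperplane, at rate $\sqrt{n/\sigma_n}$, when $n\sigma_n\to\infty$ and $n\sigma_n^2\to0$. We determine exactly when a normal approximation is valid, and how accurate it is. For $\sigma_n\to0$, a linear combination of the estimated hyperplane coefficients is asymptotically normal, under some centering and scaling, if and only if $n\sigma_n\to\infty$. Under third moments the error over convex sets is at most $C(n\sigma_n)^{-1/2}$, and centering at the true hyperplane adds $C(n\sigma_n^3)^{1/2}$. Both orders are attained unless explicit skewness and bias coefficients vanish. This settles the Berry--Esseen problem posed by Mukherjee, Banerjee, Mukherjee and Ritov, for continuous and binary responses. We also show that no estimator of any kind is asymptotically normal at the minimax rate $n$, except on a null set of hyperplanes.
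\end{abstract}

\section{Introduction}
A population often consists of two groups that follow different regressions, with membership unobserved. A change plane model assigns the groups by the sign of a linear index of covariates and learns the index together with the two regressions. With a continuous response, one observes $n$ independent copies of $O=(Y,X,Q)$, where $X\in\R^p$, $Q=(Q_1,Z)\in\R\times\R^k$ and
\begin{equation}\label{eq:model}
Y=X^\top\beta_0+X^\top\delta_0\,\one_{Q_1+Z^\top\psi_0>0}+\varepsilon,\qquad \E[\varepsilon\mid X,Q]=0 .
\end{equation}
The coefficient of $Q_1$ is set to one to fix the scale. The parameter of main interest is $\psi_0\in\R^k$.

Least squares estimates $\psi_0$ at rate $n$. Its limit is a functional of a compound Poisson field, as shown by Yu and Fan \cite{YF} and Kang et al.\ \cite{Kang}. To obtain a normal limit, Seo and Linton \cite{SL} followed Horowitz \cite{H92} and smoothed the indicator at a bandwidth $\sigma_n$. They proved asymptotic normality at rate $\sqrt{n/\sigma_n}$ for bandwidths with $n\sigma_n^2/\log n\to\infty$. Mukherjee, Banerjee, Mukherjee and Ritov \cite{MBMR} proved it for the Gaussian kernel when $n\sigma_n\to\infty$ and $n\sigma_n^2\to0$, which brings the rate arbitrarily close to $n$. Later, Takeishi \cite{Tak} obtained a nearly optimal rate in the change plane Cox model. Ohnishi and Li \cite{OL} proved Bernstein--von Mises theorems for a smoothed working likelihood when $n\sigma_n/(\log n)^6\to\infty$.

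These results leave three questions. Is $n\sigma_n\to\infty$ necessary, as \cite{MBMR} suggests on intuitive grounds? How large is the error of the normal approximation? (A Berry--Esseen bound is posed as an open problem in \cite[Section 5]{MBMR}.) Could another estimator have a normal limit at the rate $n$ itself? We answer all three.
\begin{enumerate}
\item The condition $n\sigma_n\to\infty$ is necessary and sufficient, for every linear combination of the coordinates of the smoothed estimator $\hat\psi$ (Theorem \ref{thm:iff}).
\item The distance from the law of $\hat\psi$ to the nearest Gaussian law is at most of order $\min\{1,(n\sigma_n)^{-1/2}\}$. This order is exact when a skewness coefficient is nonzero (Theorem \ref{thm:BE}). If $\hat\psi$ is centered at $\psi_0$ and a bias coefficient is also nonzero, the exact order is
\[
\min\Big\{1,\ \frac1{\sqrt{n\sigma_n}}+\sqrt{n\sigma_n^3}\Big\}
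\]
for every sequence $\sigma_n\to0$ (Theorem \ref{thm:truth}).
\item No estimator has a normal limit at rate $n$ on a set of hyperplanes of positive measure (Theorem \ref{thm:any}).
\end{enumerate}
The errors may be heteroscedastic, so the binary response model of \cite{MBMR} is covered too.

Our localization step follows the plan of \cite{MBMR}, which compares the smoothed and unsmoothed risks and then applies a maximal inequality. Berry--Esseen bounds for regular M-estimators go back to Pfanzagl \cite{Pf}, and we use an inequality of Shao and Zhang \cite{SZ} for nonlinear statistics. Related higher order results for other smoothed criteria are those of Horowitz \cite{H02} on the smoothed maximum score estimator and He et al.\ \cite{He} on smoothed quantile regression. The necessity proof uses a different idea. We identify a configuration of observations near the hyperplane that has probability at least of order $e^{-Ct}$ and forces an error of $t/n$.

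\medskip\noindent{\bf Organization of the paper:} Section \ref{sec:main} gives the assumptions, the theorems and a roadmap of the proofs for model \eqref{eq:model}. Section \ref{sec:binary} treats binary responses and Section \ref{sec:any} treats arbitrary estimators. The remaining proofs are in Appendices \ref{app:A} and \ref{app:B}.

\medskip\noindent{\bf Notations:} We write $\Phi$ and $\phi$ for the standard normal distribution function and density, $\bar\Phi=1-\Phi$, and $N$ for a standard normal variable. The norm $\|\cdot\|$ is Euclidean, for arrays as well as vectors. Constants $C$ may change from line to line and do not depend on $n$ or the bandwidth. We write $x_n\asymp y_n$ if $x_n/y_n$ is eventually bounded away from $0$ and $\infty$. For a random vector $\xi$ and a law $\nu$,
\[
\dc(\xi,\nu)=\sup_{\mathcal C\text{ convex Borel}}|\P(\xi\in\mathcal C)-\nu(\mathcal C)|,\qquad \Delta(\xi)=\inf_{\nu\text{ Gaussian}}\dc(\xi,\nu),
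\]
where degenerate Gaussian laws are allowed. Affine maps do not increase $\Delta$. All limit statements also hold along subsequences of sample sizes, with the same proofs.

\section{Methodology and Theory for Continuous Response Model}\label{sec:main}
Let $\gamma=(\beta,\delta)$, $\theta=(\gamma,\psi)$ and $\sigma=\sigma_n$. The smoothed loss is
\[
\ell_\theta=(Y-X^\top\beta)^2+W_\gamma\,\Phi\Big(\frac{Q_1+Z^\top\psi}{\sigma}\Big),\qquad W_\gamma=(Y-X^\top\beta-X^\top\delta)^2-(Y-X^\top\beta)^2 .
\]
Let $\hat\theta=(\hat\gamma,\hat\psi)$ be any measurable minimizer of $\sum_i\ell_\theta(O_i)$ over $\Theta$. Let $\theta^s=(\gamma^s,\psi^s)$ minimize $\M^s(\theta)=\E\ell_\theta$ over $\Theta$, and let $\M$ be the risk with the indicator in place of $\Phi$. Put
\begin{gather*}
U=Q_1+Z^\top\psi_0,\qquad \varsigma=\sign(U),\qquad D=X^\top\delta_0,\qquad \bar X=(X^\top,X^\top\one_{U>0})^\top,\\
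W=W_{\gamma_0}=-\varsigma D^2-2\varepsilon D,\qquad \Lambda=1+\|X\|^2+|\varepsilon|\,\|X\| .
\end{gather*}
We suppose that $U$ has a conditional density $f(u\mid z)$ given $Z=z$, and we abbreviate
\[
\br{\xi}(u,z)=f(u\mid z)\,\E[\xi\mid U=u,Z=z].
\]
Conditions on these functions are required for almost every $z$, for one fixed version of the conditional law.

\begin{assumption}\label{as:1}\leavevmode
\begin{enumerate}
\item $\Theta=\Theta_\gamma\times\Theta_\psi$ is compact and $\E\varepsilon^2+\E\Lambda^2<\infty$. The point $\theta_0$ is interior to $\Theta$ and is the only minimizer of $\M$ on $\Theta$.
\item There is a function $B$ with $\sup_u\br{\Lambda^2}(u,z)\le B(z)$ and $\E[B(Z)(1+\|Z\|)^4]<\infty$. Also $\sup_u\br{\Lambda^2\one_{\Lambda>L}}(u,z)\to0$ as $L\to\infty$.
\item $\br{XX^\top}(u,z)$ is continuous at $u=0$, with value $A(z)$ there. The function $\br{W^2}(u,z)$ has limits $v_\pm(z)$ as $u\to0\pm$.
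\item With $q(z)=\delta_0^\top A(z)\delta_0$, the matrices $J=\E[q(Z)ZZ^\top]$ and $V_\gamma=\E[\varepsilon^2\bar X\bar X^\top]$ are positive definite.
\end{enumerate}
\end{assumption}

The quantitative results use some of the following conditions, in which $B$ may be enlarged.

\begin{assumption}\label{as:2}
$\E\Lambda^3<\infty$, $\sup_u\br{\Lambda^3}(u,z)\le B(z)$ and $\E[B(Z)(1+\|Z\|)^7]<\infty$.
\end{assumption}
\begin{assumption}\label{as:3}
$\E\Lambda^4<\infty$, $\sup_u\br{\Lambda^4}(u,z)\le B(z)$, and $\br{W^3}(u,z)$ has limits $\tau_\pm(z)$ as $u\to0\pm$.
\end{assumption}
\begin{assumption}\label{as:4}
For $u\ne0$, $\|\br{XX^\top}(u,z)-A(z)\|+|\br{W^2}(u,z)-v_{\sign(u)}(z)|\le B(z)|u|$.
\end{assumption}

\subsection{Sufficient conditions for the assumptions}
Suppose that $\varepsilon$ is independent of $(X,Q)$ and that $\E\|Z\|^7<\infty$. Suppose also that $f$, and the conditional moments of $X$ given $Q$ up to order eight, are bounded and uniformly Lipschitz in $u$. Then the moment and smoothness requirements hold with $B$ constant, provided $\varepsilon$ has two moments (Assumptions \ref{as:1} and \ref{as:4}), three (Assumption \ref{as:2}) or four (Assumption \ref{as:3}). Identification and nondegeneracy hold if, in addition, $f>0$, $\delta_0\neq0$, $\E\varepsilon^2>0$, and both $\E[XX^\top\mid Q]$ and $\E ZZ^\top$ are positive definite.

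These conditions and those of \cite{MBMR} are not nested. We impose moments of $Z$ and a uniform integrability condition that are not listed there. On the other hand, we allow dependence between $\varepsilon$ and $(X,Q)$, and $X$ may contain an intercept or coordinates of $Q$.

\subsection{Main results}
Let $\Omega=\E\bar X\bar X^\top$ and $\Sigma=\diag(\Sigma_\gamma,\Sigma_\psi)$, where
\[
\Sigma_\gamma=\Omega^{-1}V_\gamma\Omega^{-1},\qquad \Sigma_\psi=\frac{\sqrt\pi}{8}\,J^{-1}\,\E\big[(v_++v_-)(Z)\,ZZ^\top\big]\,J^{-1}.
\]
The matrix $\Omega$ is positive definite because $V_\gamma$ is. So is $\Sigma_\psi$, because the Cauchy--Schwarz inequality gives $q^2\le Bv_\pm$. Define
\[
T_n=\big(\sqrt n\,(\hat\gamma-\gamma^s),\ \sqrt{n/\sigma}\,(\hat\psi-\psi^s)\big).
\]

\begin{theorem}\label{thm:iff}
Let Assumption \ref{as:1} hold and let $\sigma_n\to0$.
\begin{enumerate}
\item[(a)] If $n\sigma_n\to\infty$, then $T_n\Rightarrow\cN(0,\Sigma)$.
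\item[(b)] If $n\sigma_n$ is bounded, then $\liminf_n\Delta(c^\top\hat\psi)>0$ for every $c\in\R^k\setminus\{0\}$.
\end{enumerate}
Hence, for every $c\neq0$, some deterministic centering and scaling of $c^\top\hat\psi$ converges in law to $\cN(0,1)$ if and only if $n\sigma_n\to\infty$.
\end{theorem}

The accuracy of the approximation is governed by a cubic form in $c$. With $w=(2\phi(0)J)^{-1}c$, it is
\begin{equation}\label{eq:kappa}
\kappa(c)=-\frac{\E\big[(\tau_++\tau_-)(Z)\,(w^\top Z)^3\big]}{4\sqrt3\,\pi}-\frac{3}{2\pi}\,\E\big[(v_+-v_-)(Z)\,(w^\top Z)^2\,Z^\top\Sigma_\psi c\big].
\end{equation}

\begin{theorem}\label{thm:BE}
Let Assumptions \ref{as:1} and \ref{as:2} hold. There are constants $C,\sigma_0>0$ and matrices $\Sigma_\sigma$, which tend to $\Sigma$ as $\sigma\to0$, such that
\begin{equation}\label{eq:BE}
\dc\big(T_n,\cN(0,\Sigma_\sigma)\big)\le\frac{C}{\sqrt{n\sigma}}\qquad\text{for all } n\ge1,\ 0<\sigma\le\sigma_0 .
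\end{equation}
If Assumption \ref{as:3} also holds and $\kappa(c)\ne0$, then for every sequence $\sigma_n\to0$,
\[
\Delta(c^\top\hat\psi)\asymp\Delta(\hat\theta)\asymp\min\{1,(n\sigma_n)^{-1/2}\}.
\]
\end{theorem}

Thus no other centering or scaling improves the order in \eqref{eq:BE}. In the setting of Section 2.1, formula \eqref{eq:kappa} becomes
\[
\kappa(c)=\frac{4\,\E\varepsilon^3}{\sqrt3\,\pi}\;\E\big[\br{D^3}(0,Z)\,(w^\top Z)^3\big].
\]
For example, if $X=1$, $Z$ contains an intercept and $\E\varepsilon^3\ne0$, then $\kappa(c)\neq0$ for almost every $c$.

To center at the true parameter we need two bias coefficients:
\begin{align*}
\mu_\gamma&=\begin{pmatrix}\mu_\beta\\ \mu_\delta\end{pmatrix}=-\phi(0)\,\Omega^{-1}\begin{pmatrix}0\\ \E[A(Z)]\,\delta_0\end{pmatrix},\\
\mu_\psi&=J^{-1}\,\E\Big[Z\Big\{q'(Z)-\frac{\delta_0^\top A(Z)(2\mu_\beta+\mu_\delta)}{2\phi(0)}\Big\}\Big].
\end{align*}
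The second is defined when $q'(z)=\partial_u\br{D^2}(0,z)$ exists. The first is never zero, since $\delta_0^\top\E[A(Z)]\delta_0=\E q(Z)>0$.

\begin{theorem}\label{thm:truth}
Let Assumptions \ref{as:1} and \ref{as:4} hold, let $\sigma_n\to0$, and put
\[
T_n'=\big(\sqrt n\,(\hat\gamma-\gamma_0-\sigma\mu_\gamma),\ \sqrt{n/\sigma}\,(\hat\psi-\psi_0)\big).
\]
\begin{enumerate}
\item[(a)] If $n\sigma_n\to\infty$ and $n\sigma_n^3\to0$, then $T_n'\Rightarrow\cN(0,\Sigma)$. With the term $\sigma\mu_\gamma$ omitted, this convergence holds if and only if $n\sigma_n\to\infty$ and $n\sigma_n^2\to0$.
\item[(b)] Under Assumption \ref{as:2}, for all $n\geq1$ and $0<\sigma\le\sigma_0$,
\[
\dc\big(T_n',\cN(0,\Sigma)\big)\le C\big\{(n\sigma)^{-1/2}+(n\sigma^3)^{1/2}\big\}.
\]
\item[(c)] Under Assumptions \ref{as:2} and \ref{as:3}, if $\kappa\not\equiv0$, $q'$ exists and $\mu_\psi\neq0$, then
\[
\dc\big(\sqrt{n/\sigma_n}\,(\hat\psi-\psi_0),\cN(0,\Sigma_\psi)\big)\asymp\min\big\{1,\ (n\sigma_n)^{-1/2}+(n\sigma_n^3)^{1/2}\big\}.
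\]
\end{enumerate}
\end{theorem}

Part (a) shows that both bandwidth conditions of \cite{MBMR} are necessary for their joint limit theorem, and that the second can be relaxed for $\hat\psi$. In the setting of (c), the rate of convergence $n/s_n$ with $1\le s_n\le n^{1/4}$ costs an approximation error of exact order $1/s_n$. The smallest attainable error has order $n^{-1/4}$, reached at $\sigma_n\asymp n^{-1/2}$.

\subsection{Roadmap of the proofs}
Write $m=n\sigma$, which is the order of the number of observations within a bandwidth of the hyperplane. Let $d^2(\theta)=\|\gamma-\gamma_0\|^2+\|\psi-\psi_0\|$. Assumption \ref{as:1} is in force in all the lemmas. The first confines the estimator, whatever the size of $m$.

\begin{lemma}[Localization]\label{lem:loc}
There are $c_0,C_0>0$ such that $\M(\theta)-\M(\theta_0)\ge c_0d^2(\theta)$ and $|\M^s(\theta)-\M(\theta)|\le C\sigma$ on $\Theta$. Moreover $d^2(\theta^s)\le C_0\sigma$, and
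\[
\P\big(d^2(\hat\theta)>r\big)\le \frac C{nr}\qquad\text{for all } r\ge C_0\sigma .
\]
\end{lemma}

When $m$ is bounded, this makes $n(\hat\psi-\psi_0)$ tight. The next lemma shows that its tails are then too heavy to be Gaussian.

\begin{lemma}[Exponential lower bound on the tails]\label{lem:tail}
If $n\sigma_n$ is bounded and $c\ne0$, there is $C<\infty$ such that for all $t\ge0$,
\[
\liminf_{n}\P\big(n\,c^\top(\hat\psi-\psi_0)>t\big)\ge C^{-1}e^{-Ct}.
\]
\end{lemma}

When $m$ is large, a change of scale turns the problem into a regular one with sample size $m$. For $h=(a,b)\in\R^{2p}\times\R^k$ put
\[
\theta_h=(\gamma_0+\sqrt\sigma\,a,\ \psi_0+\sigma b),\qquad g_h=\ell_{\theta_h}-\ell_{\theta_0},\qquad G_n(h)=\frac1m\sum_{i=1}^ng_h(O_i),\qquad G=\E G_n .
\]
Let $\hat h$ and $h^s=(a^s,b^s)$ correspond to $\hat\theta$ and $\theta^s$, so that $T_n=\sqrt m(\hat h-h^s)$. Define
\begin{gather*}
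H_\sigma=\nabla^2G(h^s),\qquad V_\sigma=\sigma^{-1}\E[\nabla g_{h^s}\nabla g_{h^s}^\top],\qquad \Sigma_\sigma=H_\sigma^{-1}V_\sigma H_\sigma^{-1},\\
S=\sqrt m\,\nabla G_n(h^s),\qquad R=\sqrt m\,\{\nabla^2G_n(h^s)-H_\sigma\}.
\end{gather*}

\begin{lemma}[Population minimizer]\label{lem:pop}
For small $\sigma$, $\theta^s$ is unique and $\nabla G(h^s)=0$. As $\sigma\to0$,
\[
h^s\to0,\qquad H_\sigma\to H_0=\diag(2\Omega,2\phi(0)J),\qquad \nabla^3G(h^s)\to0,\qquad \Sigma_\sigma\to\Sigma .
\]
Under Assumption \ref{as:4}, $h^s=(\sqrt\sigma\mu_\gamma,0)+O(\sigma)$ and $\Sigma_\sigma=\Sigma+O(\sqrt\sigma)$. If $q'$ also exists, then $b^s=\sigma\mu_\psi+o(\sigma)$.
\end{lemma}

\begin{lemma}[Linearization]\label{lem:lin}
If $\sigma\to0$ and $m\to\infty$, then $T_n+H_\sigma^{-1}S\to0$ in probability and $H_\sigma^{-1}S\Rightarrow\cN(0,\Sigma)$. Under Assumption \ref{as:2}, for all $n$ and all small $\sigma$ there is an event $\mathcal O$ with $\P(\mathcal O^c)\le C/m$ on which
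\[
\|T_n+H_\sigma^{-1}S\|\le Cm^{-1/2}\big(\|S\|^2+\|R\|^2\big).
\]
\end{lemma}

The matching lower bound comes from the first correction to the normal law.

\begin{lemma}[First Edgeworth term]\label{lem:edge}
Let Assumptions \ref{as:2} and \ref{as:3} hold, with $\sigma\to0$ and $m\to\infty$. For $c\neq0$ put $\bar c=(0,c)$, $s_n^2=\bar c^\top\Sigma_\sigma\bar c$ and $s^2=c^\top\Sigma_\psi c$. There is a constant $\kappa_1(c)$ such that, for every smooth compactly supported $\chi$,
\[
\sqrt m\,\big\{\E\chi(\bar c^\top T_n)-\E\chi(s_nN)\big\}\longrightarrow\kappa_1(c)\,\E\chi'(sN)+\tfrac16\kappa(c)\,\E\chi'''(sN).
\]
\end{lemma}

Lemmas \ref{lem:loc} and \ref{lem:tail} give the necessity in Theorem \ref{thm:iff}. Lemmas \ref{lem:pop} and \ref{lem:lin} give sufficiency and the upper bounds, and Lemma \ref{lem:edge} shows that these are sharp. The theorems are assembled in Appendix \ref{app:thms}.

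\section{Binary response model}\label{sec:binary}
Let $Y\in\{0,1\}$, with $\P(Y=1\mid Q)$ equal to $\alpha_+$ if $U>0$ and to $\alpha_-$ otherwise, where $0<\alpha_-<\alpha_+<1$. This is model \eqref{eq:model} with $X=1$, $\beta_0=\alpha_-$ and $\delta_0=\alpha_+-\alpha_-$. So $\hat\theta$ estimates the hyperplane and both probabilities together.

The estimator analyzed in \cite{MBMR} takes $\bar\alpha=(\alpha_-+\alpha_+)/2$ as known and minimizes $\sum_i(Y_i-\bar\alpha)\bar\Phi((Q_{1i}+Z_i^\top\psi)/\sigma)$. Since $W=-2\delta_0(Y-\bar\alpha)$, this is our estimator with $\gamma$ held at $\gamma_0$. All the proofs apply to it once the coordinate $a$ is deleted, and the term containing $\mu_\gamma$ then disappears from $\mu_\psi$.

\begin{corollary}
Let $\Theta$ be a compact product set with $\theta_0$ in its interior. Suppose that $f(u\mid z)\le B(z)$, that $|f(u\mid z)-f(0\mid z)|\le B(z)|u|$, that $\E[B(Z)(1+\|Z\|)^7]<\infty$, and that $J_0=\E[f(0\mid Z)ZZ^\top]$ is positive definite. Then Assumptions \ref{as:1}--\ref{as:4} hold, and the conclusions of Theorems \ref{thm:iff}--\ref{thm:truth} concerning $\hat\psi$ apply to both estimators, with
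\begin{align*}
\Sigma_\psi&=\sqrt\pi\,\bar\alpha(1-\bar\alpha)\,\delta_0^{-2}J_0^{-1},\\
\kappa(c)&=\frac1\pi\Big(\frac4{\sqrt3}-6\sqrt2\Big)\,\delta_0^3\,\bar\alpha(1-\bar\alpha)(1-2\bar\alpha)\,\E\big[f(0\mid Z)(w^\top Z)^3\big].
\end{align*}
\end{corollary}
\begin{proof}
The variable $\Lambda$ is bounded, and $\br{W^j}$ is a constant multiple of $f$ on each side of $u=0$. If $\psi\ne\psi_0$, then with positive probability $f(0\mid Z)>0$ and $Z^\top(\psi-\psi_0)\neq0$. For such $Z$, the regression function of $\theta$ is constant in $u$ near $0$ while the true one jumps. This gives identification. Finally $J=\delta_0^2J_0$ and, with $f_0=f(0\mid z)$,
\begin{gather*}
v_++v_-=8\delta_0^2\bar\alpha(1-\bar\alpha)f_0,\qquad v_+-v_-=4\delta_0^3(1-2\bar\alpha)f_0,\\
\tau_++\tau_-=-16\delta_0^3\bar\alpha(1-\bar\alpha)(1-2\bar\alpha)f_0 .
\end{gather*}
These give $\Sigma_\psi$ and $\Sigma_\psi c=\sqrt2\,\bar\alpha(1-\bar\alpha)w$. Substitute in \eqref{eq:kappa}.
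\end{proof}

In particular, the order $(n\sigma_n)^{-1/2}$ is exact whenever $Z$ contains an intercept and $\alpha_-+\alpha_+\ne1$.

\section{Lower bound for arbitrary estimators}\label{sec:any}
Every rate $r_n$ with $n^{2/3}\ll r_n\ll n$ can be attained with a centered normal limit: take $\sigma_n=n/r_n^2$ in Theorem \ref{thm:truth}(a). We now show that the endpoint $n$ cannot be attained by any method.

Fix the law of $(X,Q)$ and two conditional laws for $Y$ given $(X,Q)$. For $\psi\in\R^k$, let $\P_\psi$ be the law of a sample in which the first conditional law is used when $Q_1+Z^\top\psi>0$ and the second otherwise. Both models above have this form. We assume only that $f(u\mid z)\le B(z)$ and $\lambda_0=\E[B(Z)\|Z\|]<\infty$. Estimators may be randomized and may use knowledge of everything except $\psi$.

\begin{theorem}\label{thm:any}
Let $\tilde\psi_n$ be any estimators and $c$ a unit vector. Along any fixed subsequence of sample sizes, for Lebesgue almost every $\psi$,
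\begin{equation}\label{eq:any}
\limsup_n\P_\psi\big(n|c^\top(\tilde\psi_n-\psi)|\ge t\big)\ge\tfrac12e^{-2\lambda_0t}\qquad\text{for all }t>0 .
\end{equation}
Consequently, let $r_n$ be deterministic with $\limsup r_n/n>0$. The set of $\psi$ at which $r_nc^\top(\tilde\psi_n-\psi)$ converges to a normal law, of any mean and variance, has measure zero.
\end{theorem}
\begin{proof}
Fix $t$. Let $p_n(\psi)$ be the probability in \eqref{eq:any} and put $\psi'=\psi+2tc/n$. The hyperplanes $\psi$ and $\psi'$ classify $Q$ differently with probability at most $2\lambda_0t/n$. So for large $n$, samples from $\P_\psi$ and $\P_{\psi'}$ can be coupled to coincide with probability at least $(1-2\lambda_0t/n)^n$. No value of $c^\top\tilde\psi_n$ is at distance less than $t/n$ from both $c^\top\psi$ and $c^\top\psi'$. Therefore
\[
p_n(\psi)+p_n(\psi+2tc/n)\ge(1-2\lambda_0t/n)^n .
\]
Integrate over a bounded Borel set $\mathcal K$ of measure $|\mathcal K|$. The integrals of the two terms differ by at most $|\mathcal K\,\triangle\,(\mathcal K+2tc/n)|$, which tends to zero. The reverse Fatou lemma gives $\int_{\mathcal K}\limsup_np_n\ge\frac12|\mathcal K|e^{-2\lambda_0t}$. As $\mathcal K$ is arbitrary, \eqref{eq:any} holds almost everywhere for all rational $t$, and then for all $t$ by monotonicity.

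For the last claim, choose a subsequence along which $n/r_n$ has a finite limit. At a point $\psi$ of the stated set, $nc^\top(\tilde\psi_n-\psi)$ converges along it to a normal law, possibly degenerate. By the portmanteau theorem, \eqref{eq:any} then fails for large $t$.
\end{proof}

The null set cannot be removed, as the estimator $\psi^*+n^{-1}Nc$ shows at $\psi=\psi^*$. The proof combines Le Cam's two point method with averaging over the parameter, as in his treatment of superefficiency \cite{LC}. Gaps in the design around a change point are used for a minimax bound in \cite{MBR}.

\section{Conclusion}
For the smoothed change plane estimator, $n\sigma_n$ is the effective sample size. Normality holds exactly when it diverges, and the approximation error is of the order of its inverse square root. Normal limits are available at rates arbitrarily close to $n$, but not at $n$.

Some questions remain. When $\kappa\equiv0$ our upper bounds and the necessity of $n\sigma_n\to\infty$ still hold, but we do not determine the exact order of the error. This case includes symmetric independent errors and the design simulated in \cite{MBMR}. We do not identify the non-Gaussian limits that arise for bounded $n\sigma_n$. Our bounds concern statistics with deterministic scaling, and their constants depend on the dimension.

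\appendix
\section{Appendix: localization and the exponential tail}\label{app:A}
We use three facts throughout. First, for any function $K$ for which the integrals exist,
\begin{equation}\label{eq:cov}
\sigma^{-1}\E[\xi\,K(U/\sigma,Z)]=\E\int\br{\xi}(\sigma t,Z)\,K(t,Z)\,dt .
\end{equation}
Since $\Lambda\ge1$, both $f$ and $\br{\Lambda}$ are bounded by $B$. Second,
\begin{equation}\label{eq:rep}
\ell_\theta=(Y-\bar X^\top\gamma)^2+W_\gamma\Big\{\Phi\Big(\frac{U+Z^\top(\psi-\psi_0)}\sigma\Big)-\one_{U>0}\Big\}.
\end{equation}
Here $W_\gamma$ and $(Y-\bar X^\top\gamma)^2-\varepsilon^2$ are quadratic polynomials in $\gamma$ with coefficients bounded by $C\Lambda$, and $\E[W\mid X,Q]=-\varsigma D^2$.

Third, let a class $\mathcal F$ with envelope $F$ have $L_2(\nu)$ covering numbers at radius $x\|F\|_{L_2(\nu)}$ at most $(C_1/x)^{C_2}$, for all $0<x<1$ and all finitely supported $\nu$. Then, by \cite[Theorem 2.14.1]{VW},
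\begin{equation}\label{eq:max}
\E\sup_{g\in\mathcal F}\Big|\sum_{i=1}^n\{g(O_i)-\E g\}\Big|^2\le C\,n\,\E F^2,
\end{equation}
with $C$ depending only on $C_1,C_2$. The covering condition holds for VC-subgraph classes with any envelope. It is preserved by sums and products of classes, with the envelopes added or multiplied. Finite dimensional spaces of functions are VC-subgraph, and remain so after composition with $\Phi$ and after adding or multiplying by a fixed function \cite[Section 2.6]{VW}. All our classes are built in this way, with $C_1,C_2$ depending only on $p$ and $k$. They are continuous in their parameters, so the suprema are measurable.

\subsection{Proof of Lemma \ref{lem:loc}}
Put $x=\psi-\psi_0$. Then
\[
\M(\theta)-\M(\theta_0)=(\gamma-\gamma_0)^\top\Omega(\gamma-\gamma_0)+\E\big[W_\gamma(\one_{U+Z^\top x>0}-\one_{U>0})\big].
\]
Replacing $W_\gamma$ by $W$ changes the last term by at most $C\|\gamma-\gamma_0\|\|x\|$. After this replacement, dominated convergence shows that the term equals
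\[
\E\Big|\int_0^{-Z^\top x}\br{D^2}(u,Z)\,du\Big|=\E\big[q(Z)|Z^\top x|\big]+o(\|x\|).
\]
Since $J$ is positive definite, $\E[q(Z)|Z^\top x|]$ is a norm in $x$. This proves the lower bound on $\M$ near $\theta_0$. It extends to $\Theta$ by continuity, compactness and uniqueness of the minimizer. By \eqref{eq:cov},
\[
|\M^s(\theta)-\M(\theta)|\le C\,\E\big[\Lambda\bar\Phi(|U+Z^\top x|/\sigma)\big]\le C\sigma .
\]
So for a large enough $C_0$,
\begin{equation}\label{eq:drift}
\M^s(\theta)-\M^s(\theta_0)\ge\tfrac12c_0d^2(\theta)\qquad\text{whenever }d^2(\theta)>C_0\sigma .
\end{equation}
In particular $d^2(\theta^s)\le C_0\sigma$.

Write $\ell_\theta-\ell_{\theta_0}=(\ell_{\gamma,\psi}-\ell_{\gamma_0,\psi})+W\{\Phi((U+Z^\top x)/\sigma)-\Phi(U/\sigma)\}$. On $\{d^2(\theta)\le r\}$ this has the envelope
\[
C\sqrt r\,\Lambda+C\Lambda\Big\{\Phi\Big(\frac{U+r\|Z\|}\sigma\Big)-\Phi\Big(\frac{U-r\|Z\|}\sigma\Big)\Big\}.
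\]
The expression in braces lies in $[0,1]$, and its integral with respect to $U$ is $2r\|Z\|$. So the envelope has second moment at most $Cr$, and \eqref{eq:max} gives
\begin{equation}\label{eq:mod}
\E\sup_{d^2(\theta)\le r}\Big|\frac1n\sum_{i=1}^n(\ell_\theta-\ell_{\theta_0})(O_i)-\{\M^s(\theta)-\M^s(\theta_0)\}\Big|^2\le\frac{Cr}n .
\end{equation}
Let $r\ge C_0\sigma$. By \eqref{eq:drift}, \eqref{eq:mod} and Markov's inequality, $\P(2^jr<d^2(\hat\theta)\le2^{j+1}r)\le C/(2^jnr)$. Sum over $j\ge0$. \qed

\subsection{Proof of Lemma \ref{lem:tail}}
Let $m\le\bar m$, where $\bar m\geq1$. It suffices to treat large $t\ge\bar m$. Constants do not depend on $t$, and $n$ is large given $t$. Put $u=nU$, $\eta=n(\psi-\psi_0)$, $\omega_\gamma=-\varsigma W_\gamma$ and $\omega=\omega_{\gamma_0}$. By \eqref{eq:rep}, $\hat\eta=n(\hat\psi-\psi_0)$ minimizes $F_{\hat\gamma}$, where
\[
F_\gamma(\eta)=\sum_{i=1}^n\varphi_{\gamma,\eta}(O_i),\qquad \varphi_{\gamma,\eta}=\omega_\gamma\,\bar\Phi\Big(\frac{|u|+\varsigma Z^\top\eta}{m}\Big).
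\]
Here and below, $\eta$ ranges over $n(\Theta_\psi-\psi_0)$. We call $\omega_\gamma$ the weight of an observation and $|u|+\varsigma Z^\top\eta$ its margin. Define
\[
\mathcal D_r=\{|u|\le r(1+\|Z\|)\},\qquad e_r=\bar\Phi\big((|u|-r\|Z\|)/m\big).
\]
If $\|\eta\|\le r$, then $|\varphi_{\gamma,\eta}|\le C\Lambda e_r$. For $r\geq\bar m$, integration over $u$ and the inequality $\int_y^\infty\bar\Phi\le\bar\Phi(y)/y$ give
\begin{equation}\label{eq:A1}
n\E[\Lambda^2\one_{\mathcal D_r}]+n\E[\Lambda^2e_r]\le Cr,\qquad n\E[\Lambda e_r\one_{\mathcal D_r^c}]\le C\bar\Phi(r/m).
\end{equation}
Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:A2}
n\E\varphi_{\gamma_0,\eta}=n\{\M^s(\gamma_0,\psi)-\M(\theta_0)\}\ge c_0\|\eta\|-C .
\end{equation}

\medskip\noindent{\bf Step 1: the configuration.}
Since $J$ is positive definite, the support of the measure $q(z)\,\P(Z\in dz)$ contains a basis $z_1,\dots,z_k$ of $\R^k$. After multiplying $c$ by a positive number, we can write
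\[
c=\sum_{j=1}^k y_j\varsigma_jz_j,\qquad y_j\ge0,\quad \sum_jy_j=1,\quad \varsigma_j\in\{-1,1\}.
\]
Let $\eta_1$ solve $\varsigma_jz_j^\top\eta_1=1$ for all $j$, and put $L_1=\max\{4,5\|\eta_1\|\}$. A large constant $L_2\ge L_1$ will be fixed in Step 3. Put $\rho=1/L_2$. We take $L_2$ large enough that the sets
\[
\mathcal S_j=\{0<\varsigma_ju\le1,\ \|Z-z_j\|\le\rho\}
\]
are disjoint. We have $n\E[\omega\one_{\mathcal S_j}]\to\E[q(Z)\one_{\|Z-z_j\|\le\rho}]>0$ and $n\E[\Lambda^2\one_{\mathcal S_j}]\le C$. Let
\[
\mathcal E_j=\mathcal S_j\cap\{\omega\ge\rho_1,\ \Lambda\le1/\rho_1\}.
\]
Then $n\E[\omega\one_{\mathcal S_j\setminus\mathcal E_j}]\le C\rho_1$, while $\omega\le C/\rho_1$ on $\mathcal E_j$. So for a small fixed $\rho_1>0$ there is $p_0>0$ with $n\P(\mathcal E_j)\ge p_0$ for every $j$. Finally, let
\[
\mathcal H=\mathcal D_{L_1t}\cup\big(\mathcal D_{L_2t}\cap\{\omega<\rho\Lambda\}\big).
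\]
This set contains every $\mathcal E_j$, and $\P(\mathcal H)\le CL_2t/n$.

Let $\mathcal A$ be the event that each $\mathcal E_j$ contains exactly one observation and that the other $n-k$ observations lie outside $\mathcal H$. We call those $k$ observations \emph{marked}. Then
\begin{equation}\label{eq:PA}
\liminf_n\P(\mathcal A)=\liminf_n\frac{n!}{(n-k)!}\,(1-\P(\mathcal H))^{n-k}\prod_j\P(\mathcal E_j)\ge p_0^k\,e^{-CL_2t}.
\end{equation}
In Steps 2 and 3 we condition on $\mathcal A$ and on the indices and values of the marked observations. The others are then independent with law $\P(\cdot\mid\mathcal H^c)$, whose density with respect to $\P$ is at most $2$.

\medskip\noindent{\bf Step 2: the region $\|\eta\|\le L_2t$.}
Let $\mathcal U$ be a neighborhood of $\gamma_0$ in $\Theta_\gamma$ on which $|\omega_\gamma-\omega|\le\min\{\rho,\rho_1^2/2\}\Lambda$. For $\gamma\in\mathcal U$, the marked observations have weights in $[\rho_1/2,C/\rho_1]$, and all observations in $\mathcal D_{L_2t}$ have nonnegative weights. Put $\Xi_r=\sum_i(\Lambda e_r\one_{\mathcal D_r^c})(O_i)$. By \eqref{eq:A1} and Markov's inequality, with conditional probability at least $3/4$,
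\[
\Xi_{L_1t}+\Xi_{L_2t}\le C\bar\Phi(4t/m).
\]
Assume this bound, and let $\gamma\in\mathcal U$.

At $\eta^*=5t\eta_1$, each marked observation has margin at least $5t-\rho L_1t\ge4t$. The others lie outside $\mathcal D_{L_1t}$ and contribute at most $C\Xi_{L_1t}$ in total. Hence
\begin{equation}\label{eq:star}
F_\gamma(\eta^*)\le C'\bar\Phi(4t/m).
\end{equation}
Now suppose that $\|\eta\|\le L_2t$ and $c^\top\eta\le t$. Some $j$ has $\varsigma_jz_j^\top\eta\le t$, so the observation in $\mathcal E_j$ has margin at most $1+t+\rho L_2t\le3t$. Only observations outside $\mathcal D_{L_2t}$ can contribute negatively. Hence
\[
F_\gamma(\eta)\ge\tfrac12\rho_1\bar\Phi(3t/m)-C\bar\Phi(4t/m).
\]
Since $t/m\ge t/\bar m$ and $\bar\Phi(4y)/\bar\Phi(3y)\to0$ as $y\to\infty$, for large $t$ we obtain
\begin{equation}\label{eq:inner}
F_\gamma(\eta)>F_\gamma(\eta^*)\qquad\text{whenever }\gamma\in\mathcal U,\ \|\eta\|\le L_2t,\ c^\top\eta\le t .
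\end{equation}

\medskip\noindent{\bf Step 3: the region $\|\eta\|>L_2t$.}
By \eqref{eq:A1},
\[
n\E[\varphi_{\gamma_0,\eta}\one_{\mathcal H}]\le Cn\E[\Lambda\one_{\mathcal D_{L_1t}}]+\rho\,n\E[\Lambda\one_{\mathcal D_{L_2t}}]\le C(L_1+1)t,
\]
where $C$ does not depend on $L_2$. In view of \eqref{eq:A2}, we can fix $L_2$ so that $n\E[\varphi_{\gamma_0,\eta}\one_{\mathcal H^c}]\ge\frac34c_0\|\eta\|$ whenever $\|\eta\|>L_2t$. For such $\eta$, the unmarked part of $F_{\gamma_0}(\eta)$ has conditional mean at least $\frac12c_0\|\eta\|$, and the marked part is nonnegative.

Apply \eqref{eq:max} under $\P(\cdot\mid\mathcal H^c)$ with envelope $C\Lambda e_r$. The supremum over $\|\eta\|\le r$ of the absolute centered unmarked part has second moment at most $Cr$. Summing over dyadic shells as before, we find that
\begin{equation}\label{eq:outer}
F_{\gamma_0}(\eta)\ge\tfrac14c_0L_2t\qquad\text{whenever }\|\eta\|>L_2t,
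\end{equation}
with conditional probability at least $1-C/t$. This is at least $3/4$ for large $t$.

\medskip\noindent{\bf Step 4: conclusion.}
By Lemma \ref{lem:loc}, $\hat\eta=O_P(1)$ and $\hat\gamma\to\gamma_0$ in probability. For each fixed $r\geq\bar m$, \eqref{eq:A1} gives
\[
\sup_{\|\eta\|\le r}|F_{\hat\gamma}(\eta)-F_{\gamma_0}(\eta)|\le C\|\hat\gamma-\gamma_0\|\sum_i(\Lambda e_r)(O_i)=o_P(1).
\]
So with unconditional probability tending to one, $\hat\gamma\in\mathcal U$ and $|F_{\hat\gamma}(\hat\eta)-F_{\gamma_0}(\hat\eta)|\le1$. These two statements and \eqref{eq:star}--\eqref{eq:outer} therefore hold together with probability at least $\frac12\P(\mathcal A)-o(1)$. On that event, for large $t$,
\[
F_{\gamma_0}(\hat\eta)\le F_{\hat\gamma}(\eta^*)+1\le C'+1<\tfrac14c_0L_2t .
\]
So $\|\hat\eta\|\le L_2t$ by \eqref{eq:outer}, and then $c^\top\hat\eta>t$ by \eqref{eq:inner}. The lemma follows from \eqref{eq:PA}. \qed

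\section{Supplementary lemmas and proofs of Theorems \ref{thm:iff}--\ref{thm:truth}}\label{app:B}
Let $\mathcal B$ be a closed ball about $0$, of radius $r_0$, that contains $\{h:\|a\|^2+\|b\|\le C_0\}$. We take $\sigma\le1$ so small that $\theta_h$ is interior to $\Theta$ for all $h\in\mathcal B$. By Lemma \ref{lem:loc}, $h^s\in\mathcal B$ and $\P(\hat h\notin\mathcal B)\le C/m$.

Put $t_h=U/\sigma+Z^\top b$ and $\gamma=\gamma_0+\sqrt\sigma a$. For $j\ge1$,
\[
\nabla_a^i\nabla_b^jg_h=\sigma^{i/2}\,\nabla_\gamma^iW_\gamma\otimes Z^{\otimes j}\,\phi^{(j-1)}(t_h).
\]
For $i\geq1$ we have $\|\nabla_a^ig_h\|\le C\sigma^{i/2}\Lambda$, and $\nabla_a^3g_h=0$. Let $r\ge1$ be such that $\br{\Lambda^r}\le B$. By \eqref{eq:cov}, uniformly on $\mathcal B$,
\begin{equation}\label{eq:mom}
\begin{aligned}
\sigma^{-1}\E\|\nabla_a^i\nabla_b^jg_h\|^r&\le C\sigma^{ir/2}\,\E\big[B(Z)\|Z\|^{jr}\big]&&(i\geq0,\ j\ge1),\\
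\sigma^{-1}\E\|\nabla_a^ig_h\|^r&\le C\sigma^{ir/2-1}\,\E\Lambda^r&&(i\ge1).
\end{aligned}
\end{equation}
For $j=3,4$ let $\Gamma_j=\sup_{h\in\mathcal B}\|\nabla^jg_h\|$. Every nonzero derivative of these orders involves $b$. So $\Gamma_j\le C\Lambda(1+\|Z\|)^j\exp\{-(|U|/\sigma-r_0\|Z\|)_+^2/4\}$, and
\begin{equation}\label{eq:env}
\sigma^{-1}\E\Gamma_j^r\le C\,\E\big[B(Z)(1+\|Z\|)^{jr+1}\big].
\end{equation}
In particular, $G$ may be differentiated three times under the expectation. Write $\bar\Gamma_j=m^{-1}\sum_i\Gamma_j(O_i)$.

\subsection{Proof of Lemma \ref{lem:pop}}
Let $\varpi(x)=\int_0^x(2\Phi(y)-1)\,dy$ and
\[
G_0(h)=a^\top\Omega a+\E\big[q(Z)\,\varpi(Z^\top b)\big].
\]
We claim that the derivatives of $G$ of orders one to three converge to those of $G_0$, uniformly on $\mathcal B$. The mixed derivatives are $O(\sqrt\sigma)$ by \eqref{eq:mom}. By \eqref{eq:rep} and the bound $\E[\Lambda^2|\Phi(t_h)-\one_{U>0}|]\le C\sigma$,
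\[
\nabla_aG(h)=2\Omega a+O(\sqrt\sigma),\qquad \nabla_a^2G(h)=2\Omega+O(\sigma).
\]
For $1\le j\le3$, \eqref{eq:cov} gives
\begin{equation}\label{eq:bder}
\nabla_b^jG(h)=-\E\Big[Z^{\otimes j}\int\sign(t)\,\br{D^2}(\sigma t,Z)\,\phi^{(j-1)}(t+Z^\top b)\,dt\Big]+O(\sqrt\sigma\|a\|).
\end{equation}
Substitute $t'=t+Z^\top b$ and apply dominated convergence along any convergent sequence of points $h$. Since $-\int\sign(t)\phi^{(j-1)}(t+x)\,dt=\varpi^{(j)}(x)$, the claim follows.

The Hessian $\nabla^2G_0(h)=\diag(2\Omega,\,2\E[q(Z)\phi(Z^\top b)ZZ^\top])$ is continuous and positive definite. So there is $\lambda>0$ such that, for small $\sigma$,
\begin{equation}\label{eq:convex}
\nabla^2G\succeq\lambda I\quad\text{on }\mathcal B .
\end{equation}
Every minimizer $h^s$ is a critical point of $G$ in $\mathcal B$. It is therefore unique, and $\lambda\|h^s\|\le\|\nabla G(0)\|\to0$. This gives $H_\sigma\to H_0$. It also gives $\nabla^3G(h^s)\to\nabla^3G_0(0)=0$, because $\varpi'''(0)=2\phi'(0)=0$.

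By \eqref{eq:mom} with $r=2$, we have $\sigma^{-1}\E\|\nabla g_{h^s}-\nabla g_0\|^2\le C\|h^s\|^2$. Hence $V_\sigma=\sigma^{-1}\E[\nabla g_0\nabla g_0^\top]+O(\|h^s\|)$. Also
\[
\nabla_ag_0=\sqrt\sigma\,\big[-2\varepsilon\bar X+\nabla_\gamma W_{\gamma_0}\{\Phi(U/\sigma)-\one_{U>0}\}\big],\qquad \nabla_bg_0=WZ\,\phi(U/\sigma).
\]
So the $aa$ block of $\sigma^{-1}\E[\nabla g_0\nabla g_0^\top]$ is $4V_\gamma+O(\sqrt\sigma)$, and the $ab$ block is $O(\sqrt\sigma)$. The $bb$ block is
\[
\E\Big[ZZ^\top\int\br{W^2}(\sigma t,Z)\,\phi(t)^2\,dt\Big]\longrightarrow\frac{\E[(v_++v_-)(Z)ZZ^\top]}{4\sqrt\pi}.
\]
Therefore $\Sigma_\sigma\to\Sigma$.

Now let Assumption \ref{as:4} hold. The error in the last limit is then $O(\sigma)$. By \eqref{eq:bder}, $\nabla_bG(0)=O(\sigma)$ and $\nabla^2G(0)=H_0+O(\sqrt\sigma)$. We have
\begin{equation}\label{eq:gradW}
\E[\nabla_\gamma W_{\gamma_0}\mid X,Q]=2\begin{pmatrix}XX^\top\delta_0\\ XX^\top\delta_0\,\one_{U<0}\end{pmatrix},
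\end{equation}
together with $\int(\Phi(t)-\one_{t>0})\,dt=0$ and $\int_{-\infty}^0\Phi=\phi(0)$. It follows that $\nabla_aG(0)=-2\sqrt\sigma\,\Omega\mu_\gamma+O(\sigma^{3/2})$. Thus $\|h^s\|=O(\sqrt\sigma)$, which gives $\Sigma_\sigma=\Sigma+O(\sqrt\sigma)$. Expanding $\nabla G(h^s)=0$ about $0$, we get
\[
h^s=-H_0^{-1}\nabla G(0)+O(\sigma)=(\sqrt\sigma\mu_\gamma,0)+O(\sigma).
\]
Finally, suppose that $q'$ exists. The quadratic remainder in this expansion is $o(\sigma)$, because $\nabla^3G_0(0)=0$. By \eqref{eq:bder} and \eqref{eq:gradW}, the $b$ coordinates of the expansion read
\[
0=-2\phi(0)\sigma\,\E[q'(Z)Z]+\sigma\,\E\big[Z\,\delta_0^\top A(Z)(2\mu_\beta+\mu_\delta)\big]+2\phi(0)Jb^s+o(\sigma).
\]
Hence $b^s=\sigma\mu_\psi+o(\sigma)$. \qed

\subsection{Proof of Lemma \ref{lem:lin}}
By \eqref{eq:mod}, $\E\sup_{\mathcal B}|G_n-G|^2\le C/m$. If $\hat h\in\mathcal B$, then \eqref{eq:convex} gives
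\[
\tfrac\lambda2\|\hat h-h^s\|^2\le G(\hat h)-G(h^s)\le2\sup_{\mathcal B}|G_n-G| .
\]
So $\P(\|\hat h-h^s\|>\rho)\le C_\rho/m$ for each fixed $\rho>0$. The variables $S$ and $R$ are centered, and $\E\|S\|^2+\E\|R\|^2\le C$ by \eqref{eq:mom}. Also $\E\bar\Gamma_3\le C$ by \eqref{eq:env}. Given $C_1$, let $\rho=\lambda/(2+2C_1)$ and
\[
\mathcal O=\{\hat h\in\mathcal B,\ \ \|\hat h-h^s\|\le\rho,\ \ \|R\|\le\rho\sqrt m,\ \ \bar\Gamma_3\le C_1\}.
\]
On $\mathcal O$ we have $\nabla G_n(\hat h)=0$, and Taylor's theorem gives
\begin{equation}\label{eq:taylor}
0=S+H_\sigma T_n+\frac{RT_n+\mathsf r_n}{\sqrt m},\qquad \|\mathsf r_n\|\le\tfrac12\|T_n\|^2\sup_{h\in[h^s,\hat h]}\|\nabla^3G_n(h)\| .
\end{equation}
The supremum is at most $C_1$. Hence $\lambda\|T_n\|\le\|S\|+\rho(1+C_1)\|T_n\|$, that is, $\|T_n\|\le2\|S\|/\lambda$. Substituting this in \eqref{eq:taylor} gives the stated inequality, with a constant depending on $C_1$.

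Under Assumption \ref{as:2}, \eqref{eq:env} gives $\operatorname{Var}\bar\Gamma_3\le C/m$. So a fixed large $C_1$ gives $\P(\mathcal O^c)\le C/m$. Under Assumption \ref{as:1} alone, $\limsup\P(\mathcal O^c)\le C/C_1$ as $m\to\infty$. Since $C_1$ is arbitrary, $T_n+H_\sigma^{-1}S\to0$ in probability.

It remains to check Lindeberg's condition for $S$, whose covariance is $V_\sigma$. We have $\|\nabla g_{h^s}\|\le C\sqrt\sigma\Lambda+C\Lambda\|Z\|\phi(t_{h^s})$. Treating the two terms separately, it suffices that for each $x>0$,
\[
\E\big[\Lambda^2\one_{\Lambda>x\sqrt n}\big]\to0,\qquad \sigma^{-1}\E\big[\Lambda^2\|Z\|^2\phi(t_{h^s})^2\one_{\Lambda\|Z\|>x\sqrt m}\big]\to0 .
\]
The first holds because $\E\Lambda^2<\infty$. The second follows from \eqref{eq:cov}, Assumption \ref{as:1}(2) and dominated convergence. \qed

\medskip
For later use, write $\Psi_n=(S,R)=\sum_i\zeta_i$, where $\zeta_i$ is the centered contribution of $O_i$. Under Assumption \ref{as:2} and for $m\ge1$, \eqref{eq:mom} and Rosenthal's inequality give
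\begin{equation}\label{eq:zeta}
n\E\|\zeta_1\|^2\le C,\qquad n\E\|\zeta_1\|^3\le Cm^{-1/2},\qquad \E\|\Psi_n\|^3\le C .
\end{equation}

\subsection{Proof of Lemma \ref{lem:edge}}
Put $T^0=-H_\sigma^{-1}S$, $L_n=\bar c^\top T^0$ and $\Upsilon_n=-\bar c^\top H_\sigma^{-1}RT^0$. By \eqref{eq:env} and Lemma \ref{lem:pop}, the supremum in \eqref{eq:taylor} is, on $\mathcal O$, at most
\[
\|\nabla^3G(h^s)\|+\|\nabla^3(G_n-G)(h^s)\|+\|\hat h-h^s\|\,\bar\Gamma_4=o_P(1).
\]
So $\sqrt m(\bar c^\top T_n-L_n)=\Upsilon_n+o_P(1)$, and therefore
\[
\sqrt m\,\{\chi(\bar c^\top T_n)-\chi(L_n)\}\one_{\mathcal O}=\chi'(L_n)\Upsilon_n+o_P(1).
\]
The left side and $\chi'(L_n)\Upsilon_n$ are both bounded by $C\|\Psi_n\|^2$, which is uniformly integrable by \eqref{eq:zeta}. As $\P(\mathcal O^c)\le C/m$, we obtain
\begin{equation}\label{eq:E1}
\sqrt m\,\{\E\chi(\bar c^\top T_n)-\E\chi(L_n)\}=\E[\chi'(L_n)\Upsilon_n]+o(1).
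\end{equation}

\medskip\noindent{\bf The quadratic term.}
By \eqref{eq:mom}, all blocks of $R$ other than $R_{bb}$ have variance $O(\sigma)$. By \eqref{eq:cov} and the limits $v_\pm$, the covariance of $(T_b^0,R_{bb})$ converges. In particular $\E[L_nT^0_b]\to\Sigma_\psi c$ and
\begin{align*}
\E[L_nR_{bb}]&=-\E\Big[(w^\top Z)ZZ^\top\int\br{W^2}(\sigma t,Z)\,\phi(t)\phi'(t)\,dt\Big]+o(1)\\
&\longrightarrow\frac1{4\pi}\E\big[(v_+-v_-)(Z)\,(w^\top Z)ZZ^\top\big].
\end{align*}
By \eqref{eq:zeta} and Lyapunov's theorem, $(T^0_b,R_{bb})$ has a centered Gaussian limit, and $\Upsilon_n=-w^\top R_{bb}T_b^0+o_P(1)$. For centered jointly Gaussian variables $L,N_1,N_2$, integration by parts gives
\[
\E[\chi'(L)N_1N_2]=\E[N_1N_2]\,\E\chi'(L)+\E[N_1L]\,\E[N_2L]\,\E\chi'''(L).
\]
Put $\kappa_1(c)=-\lim\E[w^\top R_{bb}T^0_b]$. Using uniform integrability again,
\begin{equation}\label{eq:E2}
\E[\chi'(L_n)\Upsilon_n]\to\kappa_1(c)\,\E\chi'(sN)-\frac{\E\big[(v_+-v_-)(Z)(w^\top Z)^2Z^\top\Sigma_\psi c\big]}{4\pi}\,\E\chi'''(sN).
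\end{equation}

\medskip\noindent{\bf The linear term.}
The variable $L_n$ is a sum of independent, identically distributed, centered terms $L_{n,i}$. They satisfy $n\E L_{n,1}^2=s_n^2$, $n\E|L_{n,1}|^3\le Cm^{-1/2}$ and, by Assumption \ref{as:3}, $n\E L_{n,1}^4\le C/m$. Replace them one at a time by independent $\cN(0,s_n^2/n)$ variables and expand $\chi$ to third order. This gives
\[
\E\chi(L_n)-\E\chi(s_nN)=\tfrac16\,\E L_{n,1}^3\sum_{i=1}^n\E\chi'''(L^{(i)})+O(1/m),
\]
where $L^{(i)}$ is the $i$th intermediate sum with its $i$th term removed. The same replacement, expanded to second order, shows that $\E\chi'''(L^{(i)})=\E\chi'''(s_nN)+O(m^{-1/2})$ uniformly in $i$. By \eqref{eq:mom}, $\nabla_ag_{h^s}$ contributes nothing to the limit of the third moment. Since $\int_0^\infty\phi^3=1/(4\sqrt3\pi)$, \eqref{eq:cov} gives
\[
\sqrt m\;n\E L_{n,1}^3=-\sigma^{-1}\E(\bar c^\top H_\sigma^{-1}\nabla g_{h^s})^3\longrightarrow-\frac{\E[(\tau_++\tau_-)(Z)(w^\top Z)^3]}{4\sqrt3\,\pi}.
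\]
Combining this with \eqref{eq:E1} and \eqref{eq:E2} proves the lemma. \qed

\subsection{Proofs of the theorems}\label{app:thms}
\begin{proof}[Proof of Theorem \ref{thm:iff}]
Part (a) is contained in Lemma \ref{lem:lin}. For (b), suppose that along a subsequence there are normal laws $\nu_n$ with $\dc(nc^\top(\hat\psi-\psi_0),\nu_n)\to0$. By Lemma \ref{lem:loc} the $\nu_n$ are tight, so their means and variances are bounded. Then $\nu_n(t,\infty)\le Ce^{-t^2/C}$ for all $t\geq0$, uniformly in $n$. This contradicts Lemma \ref{lem:tail} for large $t$. The final assertion follows, because convergence in law to $\cN(0,1)$ implies convergence in $\dc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
We use the following inequality \cite[Corollary 2.2]{SZ}. Let $O_1,\dots,O_n$ be independent and let $T$ be an $\R^l$-valued statistic. Let $\xi_i=\xi_i(O_i)$ be centered with $\sum_i\E\xi_i\xi_i^\top=I$, and put $\xi=\sum_i\xi_i$. Suppose that $\Pi\ge\|T-\xi\|\one_{\mathcal O}$ for an event $\mathcal O$, and that $\Pi_i$ is independent of $O_i$. Then
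\[
\dc(T,\cN(0,I))\le259\sqrt l\sum_i\E\|\xi_i\|^3+2\E[\|\xi\|\Pi]+2\sum_i\E\big[\|\xi_i\|\,|\Pi-\Pi_i|\big]+\P(\mathcal O^c).
\]
We may assume that $m\ge1$. Take $T=\Sigma_\sigma^{-1/2}T_n$, $\xi=-\Sigma_\sigma^{-1/2}H_\sigma^{-1}S$, the event $\mathcal O$ of Lemma \ref{lem:lin}, and
\[
\Pi=Cm^{-1/2}\|\Psi_n\|^2,\qquad \Pi_i=Cm^{-1/2}\|\Psi_n-\zeta_i\|^2 .
\]
Then $\|\xi_i\|\le C\|\zeta_i\|$ and $\|\xi\|\le C\|\Psi_n\|$, so the first two terms are $O(m^{-1/2})$ by \eqref{eq:zeta}. Since $\Psi_n-\zeta_i$ is independent of $\zeta_i$, the third term is at most
\[
Cm^{-1/2}\sum_i\big\{\E\|\zeta_i\|^2\,\E\|\Psi_n-\zeta_i\|+\E\|\zeta_i\|^3\big\}\le Cm^{-1/2}.
\]
The fourth is $O(1/m)$. This proves \eqref{eq:BE}, and with it $\Delta(c^\top\hat\psi)\le\Delta(\hat\theta)\le\min\{1,Cm^{-1/2}\}$.

For the lower bound, suppose that $\Delta(c^\top\hat\psi)=o(\min\{1,m^{-1/2}\})$ along a subsequence. By Theorem \ref{thm:iff}(b), $m\to\infty$ along it. There are then normal laws $\cN(x_n,\tilde s_n^2)$ within distance $o(m^{-1/2})$ of $\bar c^\top T_n$. By \eqref{eq:BE} they are within $O(m^{-1/2})$ of $\cN(0,s_n^2)$. Comparing distribution functions at $0$ and $s_n$, we get $|x_n|+|\tilde s_n-s_n|=O(m^{-1/2})$.

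The first three derivatives of a normal density are linearly independent. So there is a smooth compactly supported $\chi$ with
\[
\E\chi'(sN)=\E\chi''(sN)=0,\qquad \E\chi'''(sN)=1 .
\]
The smooth map $(x,y)\mapsto\E\chi(x+yN)$ has zero gradient at $(0,s)$, and $s_n\to s$. Hence $\E\chi(x_n+\tilde s_nN)-\E\chi(s_nN)=o(m^{-1/2})$. Integration by parts bounds $|\E\chi(\bar c^\top T_n)-\E\chi(x_n+\tilde s_nN)|$ by $o(m^{-1/2})\int|\chi'|$. Lemma \ref{lem:edge} now forces $\kappa(c)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truth}]
By Lemma \ref{lem:pop}, $T_n'-T_n=\sqrt m\{h^s-(\sqrt\sigma\mu_\gamma,0)\}$ is deterministic and of order $O(\sqrt m\,\sigma)=O(\sqrt{n\sigma^3})$. With Theorem \ref{thm:iff}(a), this gives the first claim of (a). It also gives sufficiency in the second, since $\sqrt n\sigma\mu_\gamma\to0$ when $n\sigma^2\to0$. Conversely, suppose that the limit holds without the term $\sigma\mu_\gamma$. Theorem \ref{thm:iff} gives $m\to\infty$, and then $\sqrt n(\gamma^s-\gamma_0)\to0$. Since $\gamma^s-\gamma_0=\sigma\mu_\gamma+O(\sigma^{3/2})$ and $\mu_\gamma\ne0$, we get $n\sigma^2\to0$.

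For (b), the total variation distance between $\cN(T_n'-T_n,\Sigma_\sigma)$ and $\cN(0,\Sigma)$ is at most $C(\sqrt m\,\sigma+\sqrt\sigma)$ by Lemma \ref{lem:pop}. Combine this with \eqref{eq:BE} and the inequality $2\sqrt\sigma\le m^{-1/2}+\sqrt m\,\sigma$.

For (c), let $\dc_n$ be the distance in question. The upper bound follows from (b). Theorem \ref{thm:BE} gives $\dc_n\ge C^{-1}\min\{1,m^{-1/2}\}$ for large $n$. Next consider the half-space $\{x:\mu_\psi^\top x>0\}$, which has measure $1/2$ under $\cN(0,\Sigma_\psi)$. Since $b^s=\sigma\mu_\psi+o(\sigma)$, \eqref{eq:BE} gives
\[
\dc_n\ge C^{-1}\min\{1,\sqrt m\,\sigma\}-Cm^{-1/2}.
\]
If $m<1$, the first lower bound suffices. If $m\ge1$, the first bounds $Cm^{-1/2}$ by a multiple of $\dc_n$, and the second then gives $\dc_n\ge C^{-1}\min\{1,\sqrt m\,\sigma\}$. Together they prove (c).
\end{proof}

\end{document}
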